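\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\let\geq\geqslant
\let\leq\leqslant
\renewcommand{\hat}{\widehat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tp}{\tilde p}
\newcommand{\vac}{|0\rangle}
\newcommand{\nat}{\natural}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\neu}{\mathrm{ne}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
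\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A direct proof of the determinant formula\\ for twisted minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the Kac--Wakimoto determinant formula for Verma modules over minimal $W$-algebras, for an arbitrary twist. No singular vectors are constructed, and no earlier determinant formula is assumed. The proof also yields the closed form of the zero-mode factor conjectured by Kac and Wakimoto.
\end{abstract}

\section{Introduction}

This paper concerns the determinant formula of Kac and Wakimoto \cite[Theorem~4.2]{KW2} for the twisted vertex algebras $W_k(\fg,\sigma,\theta/2)$. Such an algebra is obtained by quantum reduction \cite{KRW,KW1} from a simple Lie superalgebra $\fg$ with a minimal gradation, an automorphism $\sigma$ and a level $k\neq-h^\vee$. The formula covers the Virasoro algebra and all sectors of the $N=1,2,3,4$ and big $N=4$ superconformal algebras. The case $\sigma=1$ goes back to \cite{KW1}, and the twisted case was also treated by Noyvert \cite{N}.

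The proof in \cite{KW1,KW2} starts from the determinant formula for the affine superalgebra \cite{KK,K} and extracts singular vectors from it. It then needs two results on the reduction functor $H$: Verma modules go to Verma modules, and the chosen singular vectors survive. Finally the multiplicities, which depend on the type of the root, are compared with the leading term.

Here we apply $H$ to a single map, the Shapovalov map $B$ from the affine Verma module to its dual, and keep track of its determinant. There are three steps, and in each of them even, odd, isotropic and imaginary roots are handled together.
\begin{enumerate}
\item The Casimir operator gives a linear equation for the logarithmic derivative of $\det B$, which can be solved at once (Section~\ref{sec:aff}).
\item After the highest root current is inverted, $H$ amounts to removing oscillators one at a time. This computes $\det H(B)$ (Section~\ref{sec:red}).
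\item The Gram matrix of the $W$-algebra factors through $H(B)$, and a degree bound leaves no room for further factors (Section~\ref{sec:det}).
\end{enumerate}
From the theory of $W$-algebras we use only the definition of the complex, the generating fields and the shape of their $\lambda$-brackets, all from \cite{KW1}.

Several ideas are borrowed. Differential equations for traces over Verma modules, derived from the Casimir operator, are familiar from \cite{Be,ES}; I have not seen them used to compute the determinant. Working with valuations of a determinant is Jantzen's method \cite{J}. Applying $H$ to dual Verma modules is central to the work of Arakawa \cite{Ar}, who proved that $H$ is exact for $\sigma=1$; the Ramond analogue is stated as a conjecture in \cite{KMP}. Inverting the highest root current is the idea behind inverse reduction \cite{Se,Ad}, which is used in \cite{FFR} to compute reductions for $s\ell_2$. The degree bound is the usual leading term argument \cite{Sh,KW1}.

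\section{An overview of twisted minimal $W$-algebras}\label{sec:set}

The setting is that of \cite[\S4]{KW2}. The simple finite-dimensional Lie superalgebra $\fg$ has a non-degenerate even supersymmetric invariant form $(\,.\,|\,.\,)$ and a minimal gradation by eigenvalues of $\ad x$,
\[
\fg=\CC f+\fg_{-1/2}+\fg_0+\fg_{1/2}+\CC e ,\qquad x=\theta/2,\quad(\theta|\theta)=2 .
\]
We scale $e$ so that $(f|e)=-1$. We have $\fg_0=\CC x+\fg^\nat$ and $\fg^f=\fg^\nat+\fg_{-1/2}+\CC f$. The form $\langle u,u'\rangle_\neu=(f|[u,u'])$ on $\fg_{1/2}$ is non-degenerate, and $\sdim\fg_{1/2}=2h^\vee-4$ \cite[(5.6)]{KW1}. Put $\kappa=k+h^\vee$. We write $\tp=\pm1$ for the parity sign of a vector or a root.

The automorphism $\sigma$ is diagonalizable with eigenvalues of modulus $1$, and preserves $x$, $f$ and the form. The twisted affinization $\hat\fg$ is spanned by $K$, $D$ and the $at^\mu$ with $\sigma(a)=\exp(2\pi i\mu)a$. Its Cartan subalgebra is $\fh^\sigma+\CC K+\CC D$, where $\fh^\sigma=\CC x\oplus\fh^\nat$. Roots are written $\beta=\alpha+m\delta$ with $\alpha\in\fh^{\sigma*}$, and are always counted with multiplicity; $\beta$ is imaginary if $\alpha=0$. Let $\alpha^\nat$ be the restriction of $\alpha$ to $\fh^\nat$. With a new symbol $\delta'$, set
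\[
\pi(\alpha+m\delta)=\alpha^\nat+(m+\alpha(x))\delta',\qquad a_n=at^{\,n-j}\quad(a\in\fg_j).
\]
The \emph{weight} of a root vector of root $\beta$ will mean $\pi(\beta)$. Thus $a_n$ has weight $\alpha^\nat+n\delta'$, and $f_0,e_0$ have weight $0$ and roots $\pm\alpha_0$, where $\alpha_0=\delta-\theta$.

The triangular decomposition of $\hat\fg$ chosen in \cite{KW2} depends on an element $h_0\in\fh^\nat$. Scale $h_0$ to be small and put $\hgt(\alpha^\nat+n\delta')=n+\operatorname{Re}\alpha(h_0)$. The only roots with $\hgt\pi(\beta)=0$ are $\pm\alpha_0$ and possibly one pair of odd roots $\pm\alpha_0/2$. We set $\epsilon=1$ if this pair occurs and $\epsilon=0$ otherwise. The set $\hat\Delta_+$ of positive roots consists of $\alpha_0$, of $\alpha_0/2$ if $\epsilon=1$, and of all $\beta$ with $\hgt\pi(\beta)>0$. Only finitely many positive roots have height below a given bound. Root vectors of positive (resp.\ negative) roots are called \emph{raising} (resp.\ \emph{lowering}).

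Choose a basis $\{u_i\}$ of $\fg$ of common eigenvectors of $\sigma$ and $\fh^\sigma$, containing $e$, $f$ and a basis of $\fh^\sigma$. Let $S'$ index the vectors outside $\fh^\sigma$, and $S_{1/2}$ those in $\fg_{1/2}$. For $i\in S'$ let $\bar\alpha_i\in\fh^{\sigma*}$ and $\tp_i$ be the $\fh^\sigma$-weight and parity sign of $u_i$, and let $s_i$ be the least $\mu$ for which $u_it^\mu$ is raising. Put
\begin{gather*}
\gamma'=\tfrac12\sum_{i\in S'}\tp_is_i\bar\alpha_i,\qquad
\gamma_{1/2}=\tfrac12\sum_{i\in S_{1/2}}\tp_is_i\bar\alpha_i,\\
s_\fg=-\frac k{2\kappa}\sum_{i\in S'}\tp_i\binom{s_i}2,\qquad
s_\gh=\tfrac14\sum_{i\in S_{1/2}}\tp_is_i^2 .
\end{gather*}
Of two root vectors with opposite non-zero weights, exactly one is raising. Hence duality for $(\,.\,|\,.\,)$ replaces $s_i$ by $1-s_i$, and duality for $\langle\,,\rangle_\neu$ replaces $s_i$ by $-s_i$, except that for $\epsilon=1$ there is one self-dual odd vector with $s_i=\frac12$. Also $s_e=0$ and $s_f=1$. Therefore
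\begin{equation}\label{eq:sums}
\sum_{i\in S_{1/2}}\tp_is_i=-\frac\epsilon2,\qquad
2\gamma'(x)=-\frac\epsilon2-\frac12\sdim\fg_{1/2}-1=1-h^\vee-\frac\epsilon2 .
\end{equation}
On a twisted module, the Borcherds identity gives
\begin{equation}\label{eq:no}
(a_{(-1)}b)(z)={:}a(z)b(z){:}-\sum_{j\geq1}\binom sj(a_{(j-1)}b)(z)\,z^{-j},
\end{equation}
where the normal ordering moves the $a_{(\mu)}$ with $\mu\geq s$ to the right.

\medskip\noindent\textbf{The complex.}
Let $S_+=S_{1/2}\cup\{e\}$. There are ghosts $\varphi_i,\varphi_i^*$ ($i\in S_+$), of parity opposite to $u_i$, with $[\varphi_i{}_\lambda\varphi_j^*]=\delta_{ij}$. There are neutral fields $\Phi_i$ ($i\in S_{1/2}$) with $[\Phi_i{}_\lambda\Phi_j]=\langle u_i,u_j\rangle_\neu$, and we denote the dual basis by $\Phi^i$. The modes $\varphi_{i(\mu)}$ and $\Phi_{i(\mu)}$ are given the weight of $u_it^\mu$. The Fock module $F_\ch\otimes F_\neu$ is freely generated by a vector $\vac$ subject to the following conditions. If $u_it^\mu$ is raising, $\vac$ is killed by $\varphi_{i(\mu)}$ and $\Phi_{i(\mu)}$. If it is lowering, $\vac$ is killed by the mode of $\varphi_i^*$ conjugate to $\varphi_{i(\mu)}$. For $\epsilon=1$ there is one neutral mode $\Phi_0$ of weight $0$; it is odd, and $\Phi_0^2$ is a non-zero scalar.

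For a restricted $\hat\fg$-module $N$, let $H(N)$ be the homology of $N\otimes F_\ch\otimes F_\neu$ with respect to the residue $d$ of
\begin{equation}\label{eq:d}
(e-1)\varphi_e^*+\sum_{i\in S_{1/2}}\chi_i\varphi_i^*+\sum_{i,j\in S_{1/2}}c_{ij}\,\varphi_e\varphi_i^*\varphi_j^*,\qquad \chi_i=\tp_iu_i+\Phi_i .
\end{equation}
The values of the constants $c_{ij}$ will not matter. The differential preserves weights, and $H(N)$ is a module over $W_k(\fg,\sigma,\theta/2)$, that is, a $\sigma$-twisted module over $W_k(\fg,\theta/2)$.

\medskip\noindent\textbf{The generators.}
By \cite[Theorems~2.1 and~5.1]{KW1}, the generators $J^a$ ($a\in\fg^\nat$), $G^v$ ($v\in\fg_{-1/2}$) and $T=\kappa L$ of $W_k(\fg,\theta/2)$ are classes of cycles that depend polynomially on $k$. In particular, with $L^\fg$ the Sugawara field and $a\in\fh^\nat$,
\begin{equation}\label{eq:LJ}
\begin{aligned}
L&=L^\fg+\partial x+\sum_{i\in S_+}\tp_i\bigl(\bar\alpha_i(x)\,\partial{:}\varphi_i\varphi_i^*{:}-{:}\varphi_i\partial\varphi_i^*{:}\bigr)+\tfrac12\sum_{i\in S_{1/2}}\tp_i\,{:}\Phi_i\partial\Phi^i{:}\,,\\
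J^a&=a+\sum_{i\in S_{1/2}}\tp_i\bar\alpha_i(a)\bigl({:}\varphi_i\varphi_i^*{:}-\tfrac12{:}\Phi_i\Phi^i{:}\bigr).
\end{aligned}
\end{equation}
Their brackets have the following shape.
\begin{itemize}
\item[(W1)] $L$ is a Virasoro field of central charge $k\sdim\fg/\kappa-6k+h^\vee-4$. The fields $J^a$ and $G^v$ are primary, of conformal weights $1$ and $3/2$.
\item[(W2)] $[J^a{}_\lambda J^b]=J^{[a,b]}+\lambda(k(a|b)+\mathrm{const})$ and $[J^a{}_\lambda G^v]=G^{[a,v]}$.
\item[(W3)] $[G^u{}_\lambda G^v]$ is a fixed non-zero multiple of $(e|[u,v])\,T$, plus a $\CC$-linear combination of terms ${:}JJ{:}$, $k^i\partial J$, $k^i\lambda J$ with $i\leq1$, and $k^i\lambda^2$ with $i\leq2$. The form $(e|[u,v])$ on $\fg_{-1/2}$ is non-degenerate.
\end{itemize}
(The correction to the coefficient of $\lambda^2$ made in \cite{KW2} does not affect (W3).) These statements are purely algebraic, so we may treat $k$ as an indeterminate.

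\medskip\noindent\textbf{The determinant.}
The modes $J^a_n,G^v_n,T_n$ correspond to $a_n,v_n,f_n\in\hat\fg$ and have the same weights. In each weight choose homogeneous bases of the $J$-modes and of the $G$-modes. These basis elements and the $T_n$ will be called \emph{letters}. The letters of weight $0$ are the \emph{Cartan letters} $J^a_0$ ($a\in\fh^\nat$) and $T_0$, and, if $\epsilon=1$, one odd letter $G_0$. Every other letter is raising or lowering according to the sign of its height.

Let $F_I$ run over the ordered monomials in the lowering letters, with no odd letter repeated, followed by $G_0^b$, $0\leq b\leq\epsilon$. Let $P(\eta)$ be the number of $F_I$ of weight $-\eta$, and put $P'(\eta)=2^{-\epsilon}P(\eta)$. Match the lowering letters bijectively with raising letters of the same kind and opposite weight. Let $E_I$ be obtained from $F_I$ by this substitution and reversal of order.

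The Verma module with highest weight $\lambda=(\lambda^\nat,h)$ has the basis $F_Iv_\lambda$, where $J^a_0v_\lambda=\lambda^\nat(a)v_\lambda$ and $L_0v_\lambda=hv_\lambda$. Write $\langle X\rangle$ for the coefficient of $v_\lambda$ in $Xv_\lambda$, and set
\[
\Gamma_\eta=\det\bigl(\langle E_IF_J\rangle\bigr)\qquad(F_I,F_J\text{ of weight }-\eta).
\]
Let $\det_\eta(k,h,\lambda^\nat)$ be the same determinant formed with $J$, $\kappa^{-1/2}G$, $L$ in place of $J$, $G$, $T$. This is the normalization of the generators in \cite[(4.5) and \S5]{KW2}. If the matching is given by the anti-involution used there, then $\det_\eta$ is the determinant of the contravariant form. We allow any matching.

\section{The determinant formula for $\hat\fg$}\label{sec:aff}

Let $M$ be the Verma module over $\hat\fg$ of level $k$ and highest weight $\Lambda\in\fh^{\sigma*}$. We regard $(k,\Lambda)$ as indeterminates, with field of rational functions $\KK$. Let $M^\vee$ be the graded dual of the corresponding right Verma module, and $B\colon M\to M^\vee$ the canonical homomorphism. Identify $M$ with $U(\hat\fn_-)$ and $M^\vee$ with the graded dual of $U(\hat\fn_+)$. Then the lowering operators on $M$ and the raising operators on $M^\vee$ do not depend on $(k,\Lambda)$.

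For a sum $\nu$ of positive roots, let $M_\nu$ be the weight space lying $\nu$ below the top, and put
\[
\ch=\sum_\nu\hat P(\nu)q^\nu=\prod_{\beta\in\hat\Delta_+}(1-\tp(\beta)q^\beta)^{-\tp(\beta)},\qquad \hat P(\nu)=\dim M_\nu .
\]
Choose dual bases $E_\beta,F_\beta$ of $\hat\fn_\pm$ with $(E_\beta|F_\beta)=1$, and dual bases $h_j,h^j$ of $\fh^\sigma$. Applying \eqref{eq:no} with $s=s_i$ to $2\kappa L^\fg=\sum\tp_i{:}u_iu^i{:}$, where $(u_i|u^j)=\delta_{ij}$, and using $[u_i,u^i]=\bar\alpha_i$, we get
\begin{equation}\label{eq:sug}
2\kappa L^\fg_0=\sum_jh_jh^j-2\gamma'+2\sum_{\beta\in\hat\Delta_+}F_\beta E_\beta+2\kappa s_\fg .
\end{equation}
Since $L_0^\fg+D$ commutes with $\hat\fg$, the operator $2\sum F_\beta E_\beta$ acts on $M_\nu$, for $\nu=\bar\nu+m\delta$, by the scalar
\[
c_\nu=2(\Lambda-\gamma'|\bar\nu)+2m\kappa-(\bar\nu|\bar\nu).
\]
For $\beta=\alpha+m\delta$ and $n\in\NN$ we have $c_{n\beta}=2n\,\ell_{\beta,n}$, where
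\[
\ell_{\beta,n}=(\Lambda-\gamma'|\alpha)+m\kappa-\tfrac n2(\alpha|\alpha).
\]

\begin{proposition}\label{prop:aff}
Up to a non-zero constant factor,
\[
\det B_\nu=\prod_{\beta\in\hat\Delta_+}\ \prod_{n\in\NN}\ell_{\beta,n}^{\ \tp(\beta)^{n+1}\hat P(\nu-n\beta)} .
\]
\end{proposition}

\begin{proof}
If $\nu\neq0$, then $c_\nu\neq0$ in $\KK$, so no non-zero vector of $M_\nu$ is killed by $\hat\fn_+$. Hence $B$ is invertible over $\KK$. Let a dot denote any directional derivative in $(k,\Lambda)$, and put $A=B^{-1}\dot B$. For an operator $X$ preserving each $M_\nu$, write $\Tr X=\sum_\nu\tr(X|_{M_\nu})q^\nu$, with the ordinary trace. We have to compute $\Tr A=\sum_\nu(\log\det B_\nu)^{\displaystyle\cdot}\,q^\nu$.

Fix $\beta$, and abbreviate $E=E_\beta$, $F=F_\beta$, $\tp=\tp(\beta)$. The element $h_\beta=[E,F]$ acts on $M_\nu$ by $(\Lambda|\alpha)+mk-(\nu|\beta)$. The derivative of this scalar is $\dot\ell_\beta:=\dot\ell_{\beta,n}$, which is independent of $n$. Differentiating $BE=EB$ and $EF-\tp FE=h_\beta$ gives, on $M$,
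\[
EA=AE+\dot E,\qquad \dot EF-\tp F\dot E=\dot\ell_\beta .
\]
Cyclicity of the trace now gives
\begin{align*}
\Tr(\dot EF)&=\tp\,q^\beta\Tr(\dot EF)+\dot\ell_\beta\,\ch,\\
\Tr(AFE)&=q^\beta\Tr(EAF)=q^\beta\bigl(\tp\Tr(AFE)+\Tr(Ah_\beta)+\Tr(\dot EF)\bigr).
\end{align*}
Similarly $\Tr(FE)=z_\beta\Tr h_\beta$, where $z_\beta=q^\beta/(1-\tp q^\beta)$. Write $\Tr A=\ch\cdot U$, and define $\partial_\beta q^\nu=(\beta|\nu)q^\nu$. Then $\Tr(Ah_\beta)=U\Tr h_\beta-\ch\cdot\partial_\beta U$, so that
\[
\Tr(AFE)=U\Tr(FE)-\ch\cdot z_\beta\partial_\beta U+\ch\cdot\frac{\dot\ell_\beta\,q^\beta}{(1-\tp q^\beta)^2}.
\]
Sum over $\beta$. In terms of the operator $C\colon q^\nu\mapsto c_\nu q^\nu$, the result is
\[
C(\ch\cdot U)=U\,C(\ch)-2\,\ch\sum_\beta z_\beta\partial_\beta U+2\,\ch\sum_\beta\frac{\dot\ell_\beta\,q^\beta}{(1-\tp(\beta) q^\beta)^2}.
\]
On the other hand, $c_{\nu+\nu'}=c_\nu+c_{\nu'}-2(\nu|\nu')$ and $\partial_{\nu'}\ch=\ch\sum_\beta(\beta|\nu')z_\beta$. Hence
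\[
C(\ch\cdot U)=U\,C(\ch)-2\,\ch\sum_\beta z_\beta\partial_\beta U+\ch\cdot C(U).
\]
Comparing the two, we find $C(U)=\sum_{\beta,n}\tp(\beta)^{n+1}\,2n\dot\ell_\beta\,q^{n\beta}$. Since $U$ has no constant term,
\[
U=\sum_{\beta,n}\tp(\beta)^{n+1}\,\frac{\dot\ell_{\beta,n}}{\ell_{\beta,n}}\,q^{n\beta}.
\]
So the two sides of the proposition have the same logarithmic derivatives.
\end{proof}

\section{Reduction of the Shapovalov map}\label{sec:red}

From now on we use the coordinates
\[
\kappa,\qquad y=(\Lambda-\gamma')(x)-\kappa/2,\qquad\xi=\Lambda^\nat-\gamma'^{\,\nat}.
\]
In these coordinates, for $\beta=\alpha+m\delta$,
\begin{equation}\label{eq:ell}
\ell_{\beta,n}=2\alpha(x)\,y+X_{\beta,n},\qquad X_{\beta,n}=(m+\alpha(x))\kappa+(\xi|\alpha^\nat)-\tfrac n2(\alpha|\alpha).
\end{equation}
Thus $\ell_{\beta,n}$ is a function of $y$ alone exactly when $\pi(\beta)=0$.

Fix a polynomial $\ell$ of degree one that is not a function of $y$ alone. Let $R\subset\KK$ be the local ring of $\CC[\kappa,y,\xi]$ at $(\ell)$, and $\val$ its valuation. In this section $M$ and $M^\vee$ are taken over $R$, and $N$ denotes either of them. A subscript $\eta$ denotes the weight space lying $\eta$ below the top, so that $N_\eta=\bigoplus_{\pi(\nu)=\eta}N_\nu$.

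\begin{proposition}\label{prop:red}
The $R$-modules $H(M)_\eta$ and $H(M^\vee)_\eta$ are free of rank $P(\eta)$, the map $H(B)$ is injective, and
\[
\val\det H(B)_\eta=\sum_{\beta\in\hat\Delta_+,\ \pi(\beta)\neq0}\ \sum_{n\in\NN}\tp(\beta)^{n+1}P(\eta-n\pi(\beta))\val\ell_{\beta,n}.
\]
\end{proposition}

We consider graded $R$-modules $Y=\bigoplus Y_\eta$, with $\eta$ running over the sums of the $\pi(\beta)$, $\beta\in\hat\Delta_+$. A \emph{pair} is an injective graded map $b\colon Y\to Y^\vee$ such that $Y_\eta$ and $Y^\vee_\eta$ are free of the same finite rank. We attach to it the series
\[
r(b)=\sum_\eta\rank Y_\eta\;q^\eta,\qquad i(b)=\sum_\eta\val\det b_\eta\;q^\eta .
\]
The next lemma shows that removing an oscillator does not change $i/r$.

\begin{lemma}\label{lem:osc}
Let $\chi,\psi$ be operators on $Y$ of the same parity and opposite weights, with $[\psi,\chi]=1$. Suppose that $\chi$ has weight $\gamma$ (the raising case) or $-\gamma$ (the lowering case), where $\hgt\gamma\geq0$. Assume $\hgt\gamma>0$ if $\chi$ is even, and $\chi^2=0$ if $\chi$ is odd. Let $\varphi$ be a variable of parity opposite to $\chi$.

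{\rm(a)} The Koszul complex $Y\otimes R[\varphi]$, with differential $\chi\varphi$ in the raising case and $\chi\partial_\varphi$ in the lowering case, has homology only in degree $0$. This homology is $Y'=\ker\chi$, resp.\ $Y'=\coker\chi$.

{\rm(b)} Let $b$ be a pair, both of whose modules carry such operators, and let $b$ commute with $\chi$. Then the induced map $b'$ is a pair. The series $r(b')$, $i(b')$ are obtained from $r(b)$, $i(b)$ by multiplying by $(1-\tp(\chi)q^\gamma)^{\tp(\chi)}$.
\end{lemma}

\begin{proof}
Let $\chi$ be even. An operator whose weight has positive height is locally nilpotent. So the Heisenberg relation gives $Y=\bigoplus_j\psi^j\ker\chi$ in the raising case and $Y=\bigoplus_j\chi^j\ker\psi$ in the lowering case. Thus $\chi$ is surjective, resp.\ injective. If $\chi$ is odd, then $\chi\psi$ is a projection onto $\im\chi=\ker\chi$. This proves (a), and shows that $Y'_\eta$ is isomorphic to a direct summand of $Y_\eta$, hence is free.

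Moreover, $Y_\eta$ is the middle term of a short exact sequence, compatible with $b$. Its outer terms are $Y'_\eta$ and $Y_{\eta-\gamma}$ if $\chi$ is even, and $Y'_\eta$ and $Y'_{\eta-\gamma}$ if $\chi$ is odd. Ranks add and determinants multiply in such sequences, which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Put
\[
\Theta=\sum_{\pi(\beta)\neq0}\ \sum_{n}\tp(\beta)^{n+1}\val(\ell_{\beta,n})\,q^{n\beta}.
\]
We must show that $H(B)$ is a pair with $r=\sum P(\eta)q^\eta$ and $i/r=\pi(\Theta)$. Write $d=d'+d''+d'''$ according to the three terms of \eqref{eq:d}. The first is the Koszul differential of the commuting operators $e_0-1$ and $e_n$ ($n\neq0$). We compute its homology one operator at a time, and then treat $d''$ in the same way. A given weight space involves the ghosts of only finitely many modes, so in each weight the process is finite.

\emph{Step 1: the operator $e_0-1$.} The $\ell_{\beta,n}$ with $\pi(\beta)=0$ are units of $R$. So Proposition~\ref{prop:aff} gives $\sum_\nu\val\det B_\nu\;q^\nu=\ch\cdot\Theta$. The series $(1-q^{\alpha_0})\ch$ and $(1-q^{\alpha_0})\ch\cdot\Theta$ have finitely many terms over each $\eta$. Hence $\rank M_{\nu+j\alpha_0}$ and $\val\det B_{\nu+j\alpha_0}$ are constant for $j\gg0$. By the PBW theorem $M$ is free over $R[e_0]$, so $e_0\colon M_{\nu+j\alpha_0}\to M_{\nu+(j+1)\alpha_0}$ is bijective for $j\gg0$. Taking determinants in $Be_0=e_0B$, we see that the same holds for $M^\vee$.

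The operator $e_0-1$ is injective on $N$, because $e_0$ shifts $\nu$. Its cokernel $N'$ is the sum, over the cosets $\nu+\ZZ\alpha_0$, of the direct limits of the $N_{\nu+j\alpha_0}$ under $e_0$. So $B$ induces a pair on the cokernels, with
\[
r=\pi\bigl((1-q^{\alpha_0})\ch\bigr),\qquad i/r=\pi(\Theta).
\]

\emph{Step 2: the operators $e_n$, $n\neq0$.} Since $\ad e_0$ is nilpotent, the localization $\bar N=N[e_0^{-1}]$ is a $\hat\fg$-module, and $N'=\bar N/(e_0-1)\bar N$. On $\bar N$ the field $e(z)=\sum e_nz^{-n}$ has the inverse
\[
\sum_jw_jz^{-j}=e_0^{-1}\sum_{p\geq0}\Bigl(-e_0^{-1}\sum_{n\neq0}e_nz^{-n}\Bigr)^p .
\]
Each $w_j$ acts on each vector by a finite sum. Indeed, the $e_n$ commute, and a monomial in them kills the vector once the sum of its positive indices is large. For $n\neq0$ put
\[
\psi_n=\sum_{m<0}x_mw_{-n-m}+\sum_{m\geq0}w_{-n-m}x_m ,
\]
which is again finite on each vector. From $[x_m,e_l]=e_{m+l}$ we get
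\[
[\psi_n,e_l]=\sum_mw_{-n-m}e_{m+l}=\delta_{n,l}\qquad(l\in\ZZ).
\]
So $\psi_n$ acts on $N'$, and on the kernels and cokernels of the $e_l$ with $l\neq n$. Lemma~\ref{lem:osc} therefore applies to all the $e_n$ in turn. It shows that $d'$ has homology only in charge $0$ with respect to the ghosts $\varphi_e,\varphi_e^*$. This homology is $Y\otimes F_\neu\otimes(\text{remaining ghosts})$, where $Y$ is a subquotient of $N'$ on which $e_n$ acts by $\delta_{n,0}$.

\emph{Step 3: the modes of the $\chi_i$.} The operators $d',d'',d'''$ change the charge of $\varphi_e,\varphi_e^*$ by $-1,0,1$, and this charge is bounded on each weight space. By Step~2, the spectral sequence of the corresponding finite filtration identifies $H(N)$, naturally in $N$, with the homology of $d''$ on the homology of $d'$.

The modes of the $u_i$, $i\in S_{1/2}$, commute with the $e_n$, so they act on $Y$. There they satisfy
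\[
[u_{i,m},u_{j,n}]=-\langle u_i,u_j\rangle_\neu\,e_{m+n}=-\langle u_i,u_j\rangle_\neu\,\delta_{m+n,0}.
\]
Hence the modes $\chi_{i,n}$ supercommute on $Y\otimes F_\neu$, and $d''$ is their Koszul differential. The operator $\Phi^i_{-n}$ has bracket $\pm1$ with $\chi_{i,n}$ and bracket $0$ with all the other modes. The only possible $\chi_{i,n}$ of height $0$ is odd. So Lemma~\ref{lem:osc} applies to these modes in turn. Neither this nor tensoring with $F_\neu$ changes $i/r$. Thus $H(B)$ is a pair with $i/r=\pi(\Theta)$.

\emph{Step 4: the rank.} For a subspace $\fa\subset\fg$ stable under $\sigma$ and $\fh^\sigma$, let $Z(\fa)=\prod(1-\tp q^\gamma)^{-\tp}$. The product is over a basis of the lowering root vectors $a_n$, $a\in\fa$, of weight $-\gamma\neq0$. After Step~1, $r=2^\epsilon Z(\fg)$. Step~2 multiplies $r$ by $\prod_{n\geq1}(1-q^{n\delta'})^2=Z(\CC e+\CC x)^{-1}$. Tensoring with $F_\neu$ multiplies it by $2^\epsilon Z(\fg_{1/2})$. Step~3 multiplies it by $2^{-\epsilon}Z(\fg_{1/2})^{-2}$, because $\langle\,,\rangle_\neu$ matches the raising and lowering modes of non-zero weight. What remains is $2^\epsilon Z(\fg^f)=\sum P(\eta)q^\eta$.
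\end{proof}

Next we find the top weight of $H(M)$. Define a function of $(k,h,\lambda^\nat)$ by
\begin{equation}\label{eq:phi0}
\varphi_0=h-\frac1{2\kappa}\Bigl(|\lambda^\nat+\gamma_{1/2}^\nat-\gamma'^{\,\nat}|^2-|\gamma'^{\,\nat}|^2-\tfrac12\bigl(k+1-\tfrac\epsilon2\bigr)^2\Bigr)-s_\fg-s_\gh ,
\end{equation}
where $|\mu|^2=(\mu|\mu)$.

\begin{lemma}\label{lem:hw}
Over $\KK$, the operators $J^a_0$ $(a\in\fh^\nat)$ and $L_0$ act on $H(M)_0$ by scalars $\lambda^\nat(a)$ and $h$, which are determined by
\begin{equation}\label{eq:subs}
\lambda^\nat+\gamma^\nat_{1/2}-\gamma'^{\,\nat}=\xi,\qquad\kappa\varphi_0=y^2 .
\end{equation}
\end{lemma}

\begin{proof}
These operators are scalars on each weight space of the complex. So it suffices to evaluate \eqref{eq:LJ} on the product of $\vac$ with the highest weight vector of $M$. If $[a_\lambda b]=1$, the correction terms of \eqref{eq:no} are $-sz^{-1}$ for ${:}ab{:}$ and $-\binom s2z^{-2}$ for ${:}a\partial b{:}$. Take $s=s_i$. Then the zero modes of the normally ordered products of ghosts and neutral fields kill $\vac$, apart from the term in $\Phi_0^2$, which contributes $\epsilon/8$ to $L_0$.

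Hence $\lambda^\nat=\Lambda^\nat-2\gamma^\nat_{1/2}+\gamma^\nat_{1/2}$, which is the first formula. By \eqref{eq:sums} and $s_e=0$, the ghosts and neutral fields contribute to $L_0$ the amount
\[
\sum_{i\in S_{1/2}}\tp_i\Bigl(\frac{s_i}2+\frac12\binom{s_i}2\Bigr)+\frac\epsilon8=s_\gh .
\]
Together with \eqref{eq:sug} this gives $h=\frac1{2\kappa}(\Lambda|\Lambda-2\gamma')-\Lambda(x)+s_\fg+s_\gh$. Now use $(\mu|\mu)=2\mu(x)^2+|\mu^\nat|^2$ and complete the square in $\Lambda(x)$. Since $\kappa+2\gamma'(x)=k+1-\epsilon/2$ by \eqref{eq:sums}, we obtain the second formula.
\end{proof}

\begin{remark}
The vanishing of homology in Steps 1--3 uses neither $R$ nor finiteness of ranks. It shows that $H(N)$ is concentrated in charge $0$ for every weight module $N$ whose weights lie below a fixed one. So $H$ is exact on such modules for every $\sigma$ (cf.\ \cite{Ar,KMP}).
\end{remark}

\section{The determinant formula for $W_k(\fg,\sigma,\theta/2)$}\label{sec:det}

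Put $\tau=\kappa h$. Give $k$ and $\lambda^\nat$ degree $1$, and $\tau$ degree $2$. For $\gamma\neq0$ and $\tp=\pm1$, set
\[
O_{\tp}(\eta,\gamma)=\sum_{n\in\NN}\tp^{\,n+1}P(\eta-n\gamma).
\]
This is the total number of occurrences, in the $F_I$ of weight $-\eta$, of a given letter of weight $-\gamma$ and parity sign $\tp$. Indeed, both numbers have the generating series $\frac{q^\gamma}{1-\tp q^\gamma}\sum P(\eta)q^\eta$.

\begin{lemma}\label{lem:deg}
{\rm(a)} For a word $X$ in the letters, of weight $0$, $\langle X\rangle$ is a polynomial in $k,\lambda^\nat,\tau$. Consider any graded module with top weight $\lambda$, an even top vector $v$, and an even functional $v^*$ on the top space with $v^*(v)=1$. Then $v^*(Xv)=\langle X\rangle$.

{\rm(b)} If $\epsilon=1$, then $\langle G_0^2\rangle^{P'(\eta)}$ divides $\Gamma_\eta$.

{\rm(c)} The polynomial $\Gamma_\eta$ is non-zero, and
\[
\deg\Gamma_\eta\leq2\epsilon P'(\eta)+\sum_{\beta\in\hat\Delta_+,\ \pi(\beta)\neq0}O_{\tp(\beta)}(\eta,\pi(\beta)).
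\]
\end{lemma}

\begin{proof}
Give $J$, $G$, $T$, $k$ the sizes $1$, $\frac32$, $2$, $1$. By (W1)--(W3) and \eqref{eq:no}, the bracket of two letters is a sum of monomials in $k$ and letters, each of size at most the sum of the two sizes minus $1$. The sum is finite on each weight space.

We evaluate $Xv$ by three rules. A Cartan letter is replaced by its eigenvalue, which is $\lambda^\nat(a)+\mathrm{const}$ or $\tau+\mathrm{const}\cdot\kappa$. Raising letters are commuted to the right, where they kill $v$. The product $G_0^2$ is replaced by $\frac12[G_0,G_0]$. The process ends, by induction on the total size of the letters and the number of inversions. The result is
\[
Xv=a_Xv+b_XG_0v,
\]
with polynomials $a_X,b_X$ that do not depend on the module (the second term is absent if $\epsilon=0$). This proves (a). It also gives $\langle G_0X\rangle=b_X\langle G_0^2\rangle$. Since $P'(\eta)$ of the $E_I$ begin with $G_0$, (b) follows.

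For (c), define the degree of $k$ and of a Cartan letter to be its size, and the degree of any other letter to be its size minus $\frac12$. If $X,Y$ are non-Cartan letters, every term of $[X,Y]$ has degree at most $\deg X+\deg Y$. Equality is possible only for monomials in $k$ and Cartan letters. Let $\{X,Y\}$ be the sum of the terms of that degree, evaluated at $\lambda$. The same induction shows that $\deg\langle X\rangle\leq\deg X$ for each word $X$ in non-Cartan letters. It also shows that the component of degree $\deg X$ is the vacuum expectation value of $X$ in the Weyl--Clifford algebra with relations $[X,Y]=\{X,Y\}$.

The pairing $\{\,,\}$ is non-degenerate over the field of rational functions. To see this, consider the letters of weights $\pm(\alpha^\nat+n\delta')\neq0$. The $J$--$J$ block is $(nk+(\lambda^\nat|\alpha^\nat))(a|b)$. The variable $\tau$ occurs only in the $G$--$G$ block and in the $T$--$T$ entry. It occurs linearly, with a non-singular coefficient matrix by (W3) and with coefficient $2nk$ by (W1). So the determinant of the pairing has a non-zero leading coefficient in $\tau$. Likewise $\{G_0,G_0\}\neq0$. Therefore the Gram matrix of the monomials for the Weyl--Clifford algebra is non-singular, and $\Gamma_\eta$ is non-zero of degree $2\sum_I\deg F_I$.

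Each occurrence of $J^a_n$, $G^v_n$, $T_n$ in an $F_I$ adds $1$, $2$, $3$ respectively to this degree. These are the dimensions of the spaces spanned by
\begin{equation}\label{eq:mult}
\{a_n\},\qquad\{v_n,\ [e,v]_n\},\qquad\{f_n,\ x_n,\ e_n\}.
\end{equation}
As the letter runs over the lowering letters, these vectors run over a basis of the lowering root vectors of non-zero weight. This gives the sum over $\beta$, and $G_0$ contributes $2\epsilon P'(\eta)$.
\end{proof}

From now on we use \eqref{eq:subs} to view polynomials in $k,\lambda^\nat,\tau$ as polynomials in $\kappa,y,\xi$. Since $\tau-y^2$ is a polynomial of degree at most $2$ in $\kappa,\xi$, this substitution is injective and does not increase degrees.

\begin{lemma}\label{lem:G0}
If $\epsilon=1$, then $H(M)_0$ has even and odd rank $1$, and $\langle G_0^2\rangle$ is a non-zero constant multiple of $y^2=\kappa\varphi_0$.
\end{lemma}

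\begin{proof}
The vector $\Phi_0\vac$ satisfies the same annihilation conditions as $\vac$. So $F_\neu$ has an odd endomorphism $\iota\colon\vac\mapsto\Phi_0\vac$ that supercommutes with all modes, and $\iota^2$ is a non-zero scalar. It acts on $H(M)$ and supercommutes with the letters. Since $P(0)=2$, the space $H(M)_0$ has a basis $v,\iota v$ with $v$ even.

Write $G_0v=c\,\iota v$ with $c\in\KK$. Then $G_0^2v=-c^2\iota^2v$, so $\langle G_0^2\rangle$ is a square in $\KK$. By (W3), it is a non-zero constant times $\tau$, plus a polynomial in $k,\lambda^\nat$. Hence it is proportional to $y^2+g(\kappa,\xi)$ for some polynomial $g$. Such a quadratic polynomial in $y$ is a square only if $g=0$.
\end{proof}

Let $\hat\Delta^{\rm re}_{++}$ be the set of positive real roots $\alpha+m\delta$ with $\alpha(x)\geq0$. Let $\hat\Delta^{\nat,\rm im}_+$ be the set of positive imaginary roots of the affinization of $\fg^\nat$ in $\hat\fg$. Write $\xi=\lambda^\nat+\gamma_{1/2}^\nat-\gamma'^{\,\nat}$.

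\begin{theorem}[{\cite[Theorem~4.2]{KW2}}]\label{th:main}
Up to a non-zero constant factor, $\det_\eta(k,h,\lambda^\nat)$ equals
\[
\varphi_0^{\,\epsilon P'(\eta)}\prod_{\substack{\beta\in\hat\Delta^{\nat,\rm im}_+\\ n\in\NN}}\kappa^{\,\tp(\beta)^{n+1}P(\eta-n\pi(\beta))}\prod_{\substack{\beta\in\hat\Delta^{\rm re}_{++}\\ n\in\NN}}\varphi_{\beta,n}^{\ \tp(\beta)^{n+1}P(\eta-n\pi(\beta))},
\]
where $\varphi_0$ is given by \eqref{eq:phi0} and, for $\beta=\alpha+m\delta$,
\[
\varphi_{\beta,n}=\begin{cases}
m\kappa+(\xi|\alpha^\nat)-\frac n2|\alpha|^2&\text{if }\alpha(x)=0,\\[2pt]
\varphi_0-\frac1\kappa\bigl((m+\frac12)\kappa+(\xi|\alpha^\nat)-\frac n2|\alpha|^2\bigr)^2&\text{if }\alpha(x)=\frac12,\\[2pt]
\varphi_0-\frac1{4\kappa}\bigl((m+1)\kappa-n\bigr)^2&\text{if }\alpha=\theta .
\end{cases}
\]
\end{theorem}

\begin{proof}
We first show that $\Gamma_\eta$ is a non-zero constant multiple of
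\begin{equation}\label{eq:Pi}
\Pi_\eta=y^{2\epsilon P'(\eta)}\prod_{\beta\in\hat\Delta_+,\ \pi(\beta)\neq0}\ \prod_{n\in\NN}\ell_{\beta,n}^{\ \tp(\beta)^{n+1}P(\eta-n\pi(\beta))}.
\end{equation}
Let $\ell$ be one of the $\ell_{\beta,n}$ in this product, and work over the ring $R$ of Section~\ref{sec:red}. The letters act on $H(M)$ and $H(M^\vee)$, because they are modes of cycles that are polynomial in $k$. By Proposition~\ref{prop:red}, $H(B)_0$ is an isomorphism. Choose a generator $v$ of the even part of $H(M)_0$, and the even functional $v^*$ on $H(M^\vee)_0$ with $v^*(H(B)v)=1$. By Lemmas~\ref{lem:hw} and~\ref{lem:deg}(a), applied over $\KK$, the matrix $(\langle E_IF_J\rangle)$ is the composite
\[
R^{P(\eta)}\xrightarrow{\ (F_Jv)\ }H(M)_\eta\xrightarrow{\ H(B)\ }H(M^\vee)_\eta\xrightarrow{\ (v^*E_I)\ }R^{P(\eta)} .
\]
All four modules are free of rank $P(\eta)$. Hence
\[
\val\Gamma_\eta\geq\val\det H(B)_\eta=\val\Pi_\eta .
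\]
The same inequality holds at the prime $y$, by Lemmas~\ref{lem:deg}(b) and~\ref{lem:G0}. So $\Gamma_\eta/\Pi_\eta$ is a polynomial. By Lemma~\ref{lem:deg}(c) it is non-zero and has degree at most $0$. This proves the claim.

It remains to regroup the factors. To pass from $\Gamma_\eta$ to $\det_\eta$, we divide by $\kappa$ for each occurrence of a letter $G$ in an $F_I$, and by $\kappa^2$ for each occurrence of a letter $T$. Group the roots in \eqref{eq:Pi} into multiplets as in \eqref{eq:mult}. A root $\beta$ with $\alpha(x)>0$ is then paired with $\beta'=\beta+2\alpha(x)\alpha_0$. It has the same parity, and $\pi(\beta')=\pi(\beta)$, $X_{\beta',n}=X_{\beta,n}$, $\beta'(x)=-\alpha(x)$. So \eqref{eq:ell} and \eqref{eq:subs} give
\[
\ell_{\beta,n}\,\ell_{\beta',n}=X_{\beta,n}^2-4\alpha(x)^2y^2=-4\alpha(x)^2\,\kappa\,\varphi_{\beta,n}.
\]
This supplies one factor $\kappa$ for each $T$ and for each $G$ of non-zero weight. The imaginary root vector $x_m$ has $\ell_{m\delta,n}=m\kappa$, which supplies the second factor for $T$. The identity $y^2=\kappa\varphi_0$ supplies the factor for $G_0$. The roots that are left are those of $\fg^\nat$. The real ones have $\ell_{\beta,n}=\varphi_{\beta,n}$, and the imaginary ones have $\ell_{\beta,n}=m\kappa$.
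\end{proof}

\begin{remark}
(a) Substituting \eqref{eq:phi0} into $\varphi_{\beta,n}$ gives formulas (4.8)--(4.10) of \cite{KW2}. The imaginary roots listed there are even, and in that case the middle product is $\prod_{m,n}\kappa^{(\mathrm{mult}_0\,m\delta)P(\eta-mn\delta')}$, where $\mathrm{mult}_0$ is the multiplicity in the affinization of $\fg^\nat$.

(b) For $\epsilon=1$, the factor $\varphi_0$ of \cite{KW2} is by definition the eigenvalue of $[G_0,G_0]$, normalized to be monic in $h$. Formula (4.6) there is an expansion of this eigenvalue, which we do not need. Lemma~\ref{lem:G0} shows that the eigenvalue equals \eqref{eq:phi0}, as conjectured in \cite[Remark~4.2(c)]{KW2}.
\end{remark}

\section{Examples}

\noindent\textbf{The Virasoro algebra.}
Let $\fg=s\ell_2$ and $\sigma=1$. Then $\kappa=k+2$, $\epsilon=0$, $\fh^\nat=0$ and $s_\fg=s_\gh=0$. The set $\hat\Delta^{\rm re}_{++}$ consists of the roots $\theta+(m-1)\delta$, $m\in\NN$. Theorem~\ref{th:main} becomes the Kac determinant:
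\[
\det\nolimits_{N\delta'}=\mathrm{const}\prod_{m,n\in\NN}\Bigl(h-\frac{(m\kappa-n)^2-(k+1)^2}{4\kappa}\Bigr)^{p(N-mn)},
\]
where $p$ is the classical partition function.

\medskip\noindent\textbf{The Ramond algebra.}
Let $\fg=osp(1|2)$, with $\sigma$ the parity automorphism. Then $\kappa=k+\frac32$, $\epsilon=1$, $s_\fg=-k/8\kappa$ and $s_\gh=-1/16$. The central charge is $c=\frac32-6(k+1)^2/\kappa$. Formula \eqref{eq:phi0} gives
\[
\varphi_0=h+\frac{(k+\frac12)^2}{4\kappa}+\frac k{8\kappa}+\frac1{16}=h-\frac c{24},
\]
in agreement with the relation $G_0^2=L_0-c/24$ of the Ramond algebra.

\end{document}
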